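\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{condition*}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\title{Rough path lifts of Volterra processes with adapted volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multivariate Volterra processes with a fractional kernel of Hurst index $H<1/2$ and an adapted volatility are studied as drivers of differential equations.
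If the volatility has regularity $\eta\geq0$, a canonical rough path lift is guaranteed to exist if and only if $H>1/4$ and $3H+\eta>1$.
For bounded volatility without any regularity, the critical index is thus $1/3$ instead of the Gaussian value $1/4$, although the L\'evy area exists for all $H>1/4$.
For stochastic Volterra equations with a uniformly elliptic, $\gamma$-H\"older diffusion coefficient, the second condition improves to $(3+2\gamma)H>1$, which is again sharp.
The existence results follow from a criterion in terms of conditional moments, and come with a rate for the Wong--Zakai approximation.
\end{abstract}

\section{Introduction}

Let $X_t$, $t\in[0,1]$, be a continuous process in $\R^d$ with paths of unbounded variation.
A natural way to interpret the equation $dY_t=f(Y_t)\,dX_t$ is to replace $X$ by its linear interpolation along a partition, and to let the mesh tend to zero.
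By the theory of rough paths \cite{Lyons,FVbook}, this procedure converges if the iterated integrals of the interpolated paths converge in a suitable H\"older metric.
Their limit is called the canonical lift of $X$.
Its existence is known for semimartingales \cite{CL}, for classes of reversible Markov processes \cite{BHL}, and for many Gaussian processes with independent components \cite{FVgauss,GK,Naganuma}; see also \cite{Yang} for processes in a fixed Wiener chaos and \cite{CF} for a recent account.
In particular, Coutin and Qian \cite{CQ} showed that fractional Brownian motion (fBm) in dimension $d\geq2$ has a canonical lift if and only if its Hurst index satisfies $H>1/4$.

The most common non-Gaussian relatives of fBm are the fractional martingales \cite{HNS}
\begin{align}
X_t=\int_0^t (t-r)^{H-\frac12}\sigma_r\,dW_r,\label{eq:fm}
\end{align}
where $W$ is a Brownian motion and $\sigma$ is an adapted matrix, and the solutions of stochastic Volterra equations
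\begin{align}
X_t=x_0+\int_0^t (t-r)^{H-\frac12}b(X_r)\,dr+\int_0^t (t-r)^{H-\frac12}\sigma(X_r)\,dW_r,\label{eq:sve}
\end{align}
see e.g.\ \cite{ALP}.
For $H<1/2$, these processes are in general in none of the classes above, and their components are dependent.
To our knowledge, it has remained open which of them have a canonical lift.
The pathwise theories of \cite{BFGMS,HT} enhance the noise in order to solve \eqref{eq:sve}, which is a different question.
Closer to our problem is the approach of Hairer and Weber \cite{HW} to equations with multiplicative noise, where the process is controlled by a Gaussian rough path.
If $\sigma$ in \eqref{eq:fm} has regularity $\eta\leq H$, such a comparison leaves a remainder of order $H+\eta$, and the usual second order calculus requires $H>1/3$ and $2H+\eta>1$.

In this paper, we determine the exact condition. It is
\begin{align}
H>\tfrac14\qquad\text{and}\qquad 3H+\eta>1.\label{eq:threshold}
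\end{align}
Under \eqref{eq:threshold}, the canonical lift exists, and the Wong--Zakai approximation converges at any rate below $\min(2H-\frac12,\,3H+\eta-1)$ (Theorem \ref{thm:lift}).
For $H>1/3$, the volatility needs no regularity at all.
For $1/4<H\leq1/3$, we exhibit a bounded, uniformly elliptic volatility of regularity $1-3H$ for which the L\'evy area converges, whereas a third order integral diverges along every sequence of deterministic partitions with vanishing mesh (Theorem \ref{thm:diverge}).
The divergence is caused by the correlation between the volatility of one component and the recent noise of another one, and has no Gaussian counterpart.

For equation \eqref{eq:sve} with Lipschitz coefficients, we obtain the full range $H>1/4$ of \cite{CQ} and the Gaussian rate $2H-\frac12$ of \cite{FR}, up to an arbitrarily small loss.
If $\sigma$ is only $\gamma$-H\"older continuous, then $\sigma(X_r)$ has regularity $\gamma H$, and \eqref{eq:threshold} reads $(3+\gamma)H>1$.
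We show that uniform ellipticity doubles the effect of $\gamma$, and that for $H>1/4$ the resulting condition $(3+2\gamma)H>1$ is optimal (Theorem \ref{thm:sve}).

Section \ref{sec:criterion} contains a general criterion for the existence of canonical lifts.
Volterra processes are treated in Section \ref{sec:volterra}, and the proofs are deferred to Section \ref{sec:proofs}.

\subsection*{Notation}
We work on a filtered probability space $(\Omega,\F,(\F_t)_{t\in\R},P)$ satisfying the usual conditions, and write $\E_v=\E(\,\cdot\,|\F_v)$ and $\|\cdot\|_p$ for the norm of $L^p(P)$.
Moment bounds are understood for all $p\geq2$, with constants depending on $p$, so that products can be estimated by H\"older's inequality.
The letter $C$ stands for constants which do not depend on time points or partitions.
We put $X_{s,t}=X_t-X_s$, and $y\wedge z=y\otimes z-z\otimes y$ for $y,z\in\R^d$.
Partitions are deterministic, $|\pi|$ is the mesh of $\pi$, and $\pi_n=\{0,\frac1n,\ldots,1\}$.

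\section{Canonical lifts of adapted processes}\label{sec:criterion}

Let $X^\pi$ be the linear interpolation of $X$ along a partition $\pi$ of $[0,1]$, and let $\bX^\pi$ be the collection of its iterated integrals
\begin{align*}
\bX^{\pi,k}_{s,t}=\int_{s<r_1<\dots<r_k<t}dX^\pi_{r_1}\otimes\dots\otimes dX^\pi_{r_k},\qquad k\geq1.
\end{align*}
The space of geometric $\alpha$-H\"older rough paths is complete in the metric
\begin{align*}
\rho_\alpha(\bX,\bY)=\max_{1\leq k\leq1/\alpha}\ \sup_{0\leq s<t\leq1}\frac{|\bX^k_{s,t}-\bY^k_{s,t}|}{(t-s)^{k\alpha}}.
\end{align*}
We say that $X$ has a \emph{canonical lift} if, for some $\alpha\in(0,1]$, $\bX^\pi$ converges in probability w.r.t.\ $\rho_\alpha$ as $|\pi|\to0$.
By the continuity of Lyons' extension \cite[Ch.\ 9]{FVbook}, the iterated integrals of every order then converge in probability.

Inserting a point $u$ into a cell $[s,t]$ changes the second level by one half of
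\begin{align*}
A_{s,u,t}=X_{s,u}\wedge X_{u,t}.
\end{align*}
Our criterion asks that this quantity, and its product with a preceding increment, are nearly centered given the distant past.

\begin{theorem}[Lifting criterion]\label{thm:criterion}
Let $H\in(\frac14,\frac12)$ and $0<\delta<2H-\frac12$, and let $X$ be continuous and adapted.
Suppose that for all $p\geq2$, $0\leq v\leq s<u<t\leq1$ and $w\in\{s,u,t\}$,
\begin{align}
\|X_{s,t}\|_p&\leq C_p(t-s)^H,\label{eq:c1}\\
\|\E_vA_{s,u,t}\|_p&\leq C_p(t-v)^{2H}\Big(\frac{t-s}{t-v}\Big)^{1+\delta},\label{eq:c2}\\
\|\E_v(X_{v,w}\otimes A_{s,u,t})\|_p&\leq C_p(t-v)^{3H}\Big(\frac{t-s}{t-v}\Big)^{1+\delta}.\label{eq:c3}
\end{align}
Then $X$ has a canonical lift $\bX$, which is a geometric $\alpha$-H\"older rough path for all $\alpha<H$.
For $0<\delta'\leq\delta$, $0<\alpha<H-\delta'$, and all $p$ and $\pi$,
\begin{align}
\|\rho_\alpha(\bX^\pi,\bX)\|_p\leq C|\pi|^{\delta'},\label{eq:rate}
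\end{align}
where $C$ depends on $X$ only through the constants in \eqref{eq:c1}--\eqref{eq:c3}.
If only \eqref{eq:c1} and \eqref{eq:c2} hold, then $\bX^{\pi,2}_{s,t}$ still converges in every $L^p$.
\end{theorem}

\begin{cor}\label{cor:WZ}
In the setting of Theorem \ref{thm:criterion}, let $f$ be smooth and bounded with bounded derivatives.
Let $Y^\pi$ solve $dY^\pi=f(Y^\pi)\,dX^\pi$, and let $Y$ solve the rough differential equation $dY=f(Y)\,d\bX$ with the same initial value.
Then $|\pi|^{-\delta}\sup_t|Y^\pi_t-Y_t|$ is bounded in probability.
\end{cor}

\begin{remark}
Conditioning at a time $v$ well before $s$ is the device behind McLeish's mixingale inequality \cite{McLeish} and behind the extension of L\^e's stochastic sewing lemma \cite{Le} by Matsuda and Perkowski \cite{MP}.
Lemma \ref{lem:sum} below is an estimate of this type.
\end{remark}

\section{Volterra processes with adapted kernel}\label{sec:volterra}

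Fix $H\in(0,\frac12)$. Let $K(x)=x^{H-1/2}$ for $x>0$ and $K(x)=0$ otherwise, and set
\begin{align*}
m_r(s,t)=|K(t-r)-K(s-r)|.
\end{align*}
For a Brownian motion $W$ in $\R^{d'}$ w.r.t.\ $\F_t$, we consider
\begin{align}
X_t=V_t+\int_{-\infty}^tg_r(t)\,dW_r,\qquad t\in[0,1].\label{eq:X}
\end{align}
Here $V$ is adapted, $r\mapsto g_r(t)\in\R^{d\times d'}$ is progressively measurable, $g_r(0)=0$, and $g_r(t)=0$ for $r\geq t$.
We write $g_r(s,t)=g_r(t)-g_r(s)$.
The following conditions are imposed for all $s<t$ and $s'<t'$ in $[0,1]$.

\begin{condition*}[A]
For all $r$ and $p$, we have $\|g_r(s,t)\|_p\leq C_p\,m_r(s,t)$ and $\|V_{s,t}\|_p\leq C_p(t-s)^{H+1/2}$.
\end{condition*}

\begin{condition*}[B]
For all $r$, the matrix $\Gamma_r=g_r(s,t)g_r(s',t')^\top$ is symmetric.
\end{condition*}

\begin{condition*}[C]
There is an exponent $\eta\geq0$ such that, for $0\leq v<r\leq1$ and all $p$,
\begin{align*}
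\|\Gamma_r-\E_v\Gamma_r\|_p\leq C_p(r-v)^\eta\,m_r(s,t)\,m_r(s',t').
\end{align*}
\end{condition*}

With $\eta=0$, Condition (C) follows from (A).
The process \eqref{eq:fm} satisfies (A) and (B) if $\sup_r\|\sigma_r\|_p<\infty$ for all $p$, and it satisfies (C) if
\begin{align*}
\|\sigma_r\sigma_r^\top-\sigma_v\sigma_v^\top\|_p\leq C_p(r-v)^\eta.
\end{align*}
The choice $g_r(t)=(K(t-r)-K(-r))\,\mathrm{Id}$ yields fBm.
Adapted kernels which are dominated by a fractional kernel, as in (A), were considered in \cite{LMS}.
They include $g_r(t)=(t-r)^{H_r-1/2}\sigma_r1_{\{0\leq r<t\}}$ with an adapted Hurst exponent $H_r\in[H,1)$, see also \cite{AEH}.

Condition (B) holds whenever $g_r(t)$ is a scalar kernel times a matrix not depending on $t$, and it cannot be omitted.
For scalar $W$, the pair $(W_t,\int_0^tK(t-r)\,dW_r)$ satisfies (A) and (C), but its expected area along $\pi_n$ is of order $n^{1/2-H}$.

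\begin{lemma}\label{lem:moments}
Let $H\in(\frac14,\frac12)$ and $0<\delta<2H-\frac12$.
Conditions (A) and (B) imply \eqref{eq:c1} and \eqref{eq:c2}.
If (C) holds as well and $\delta\leq3H+\eta-1$, then \eqref{eq:c3} is satisfied.
\end{lemma}

By \eqref{eq:c1}, $X$ has a continuous version, which is used throughout.
Combining the lemma with the results of Section \ref{sec:criterion} gives the following theorem.

\begin{theorem}\label{thm:lift}
Let $H\in(\frac14,\frac12)$, and let (A) and (B) hold.
Then the second order iterated integrals of $X^\pi$ converge in every $L^p$.
If (C) holds with $3H+\eta>1$, then $X$ has a canonical lift, and \eqref{eq:rate} and Corollary \ref{cor:WZ} apply for every
\begin{align*}
0<\delta<\min\big(2H-\tfrac12,\ 3H+\eta-1\big).
\end{align*}
\end{theorem}

For instance, a random Hurst exponent $H_r\geq H>1/3$ is admissible even if it is nowhere continuous.
The restriction $H>1/4$ is necessary already for fBm \cite{CQ}.
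To see that the second restriction is necessary too, it suffices to look at one integral of order three.
For a process with $X_0=0$ and components $X^{(1)},X^{(2)},\ldots$, let
\begin{align*}
I^\pi=\int_0^1\big(X^{\pi,(2)}_t\big)^2\,dX^{\pi,(1)}_t,
\end{align*}
which is twice the $(2,2,1)$ entry of $\bX^{\pi,3}_{0,1}$.

\begin{theorem}\label{thm:diverge}
Let $H\in(\frac14,\frac13]$ and $d=d'=2$.
There is an adapted diagonal matrix $\sigma_r$ with $\mathrm{Id}\leq\sigma_r\sigma_r^\top\leq3\,\mathrm{Id}$ such that the process \eqref{eq:fm} satisfies (A), (B) and (C) with $\eta=1-3H$, and
\begin{align*}
|I^\pi|\to\infty\quad\text{in probability as }|\pi|\to0.
\end{align*}
\end{theorem}

The example is explicit. For $H<1/3$, we may take $\sigma_r=\operatorname{diag}(1,\sqrt{2+\tanh Z_r})$, where $Z_r=\int_0^r(r-q)^{1/2-3H}\,dW^{(1)}_q$.
Since (C) becomes weaker as $\eta$ decreases, the theorem covers all $\eta\leq1-3H$.
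Hence, for $d,d'\geq2$, all processes satisfying (A), (B) and (C) have a canonical lift if and only if \eqref{eq:threshold} holds.

The first term in the rate of Theorem \ref{thm:lift} is the Gaussian one \cite{FR}.
The second term is the smaller one if $\eta<\frac12-H$, and it cannot be improved in a bound which, like \eqref{eq:rate}, is uniform over our class.

\begin{proposition}\label{prop:rate}
Let $H\in(\frac14,\frac12)$ and $\eta\in[0,\frac12]$.
There is $c_0>0$ with the following property.
For every large $n$, some process \eqref{eq:fm} satisfies (A), (B) and (C) with constants independent of $n$, and
\begin{align*}
|\E(I^{\pi_{2n}}-I^{\pi_n})|\geq c_0\,n^{-(3H+\eta-1)}.
\end{align*}
\end{proposition}

We now turn to equation \eqref{eq:sve} with $x_0\in\R^d$, and write $c=\sigma\sigma^\top$.
By a solution we mean a continuous weak solution. Uniqueness is not assumed.

\begin{theorem}[Stochastic Volterra equations]\label{thm:sve}
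Let $H\in(\frac14,\frac12)$, and let $b$ and $\sigma$ be continuous with at most linear growth.
\begin{itemize}
\item[(i)] Suppose that $|c(x)-c(y)|\leq C(1+|x|+|y|)^2|x-y|^\gamma$ for some $\gamma\in[0,1]$ with $(3+\gamma)H>1$.
Then every solution has a canonical lift, and \eqref{eq:rate} holds for all $\delta<\min(2H-\frac12,(3+\gamma)H-1)$.
\item[(ii)] Suppose that $b$ and $\sigma$ are bounded, that $c$ is uniformly elliptic, and that $\sigma$ is $\gamma$-H\"older continuous for some $\gamma\in(0,1]$ with $(3+2\gamma)H>1$.
Then the same holds for all $\delta<\min(2H-\frac12,(3+2\gamma)H-1)$.
\item[(iii)] Let $\gamma>0$ and $(3+2\gamma)H\leq1$.
For $d=d'=3$, $x_0=0$ and $b=0$, there is a bounded, $\gamma$-H\"older continuous $\sigma$ with $c$ uniformly elliptic, such that \eqref{eq:sve} has a unique strong solution and $I^{\pi_n}$ does not converge in probability.
\end{itemize}
\end{theorem}

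Part (i) with $\gamma=0$ covers all continuous coefficients of linear growth if $H>1/3$.
With $\gamma=1$, it covers Lipschitz coefficients and the affine Volterra processes of \cite{ALP} with kernel $K$, for all $H>1/4$.
Parts (ii) and (iii) settle the elliptic case.
We do not know whether the condition in (i) is optimal for degenerate coefficients.

\section{Proofs}\label{sec:proofs}

\subsection*{Proofs of Section \ref{sec:criterion}}

Throughout this subsection, $H$ and $\delta$ are as in Theorem \ref{thm:criterion}, so that
\begin{align*}
\theta=1+\delta-2H\in(0,\tfrac12).
\end{align*}

\begin{lemma}\label{lem:sum}
Let $[s_i,t_i]\subset[s,t]$ be finitely many non-overlapping intervals of lengths $h_i\leq h$.
Let $Q_i$ be $\F_{t_i}$-measurable, with
\begin{align*}
\|Q_i\|_p\leq Lh_i^{2H},\qquad\|\E_vQ_i\|_p\leq Lh_i^{1+\delta}(t_i-v)^{-\theta},\quad v\in[s,s_i].
\end{align*}
Then $\|\sum_iQ_i\|_p\leq CLh^\delta(t-s)^{2H-\delta}$.
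\end{lemma}

\begin{proof}
Suppose first that all $h_i$ lie in $(\lambda/2,\lambda]$.
Number the intervals $1,\ldots,N$ from left to right, so that $N\leq2(t-s)/\lambda$.
Let $\G_j=\F_{t_j}$ for $j\geq1$ and $\G_j=\F_s$ for $j\leq0$, and put $Q_i^n=\E(Q_i|\G_{i-n})$.
For $1\leq n\leq i$, the conditioning time has distance at least $n\lambda/2$ from $t_i$. Thus $\|Q_i^n\|_p\leq2L\lambda^{2H}n^{-\theta}$.
We decompose
\begin{align*}
Q_i=(Q_i-Q_i^1)+\sum_{n\in\{1,2,4,\ldots\}}(Q_i^n-Q_i^{2n})+Q_i^i.
\end{align*}
The first terms are martingale differences.
The term $Q_i^n-Q_i^{2n}$ vanishes for $i\leq n$, and has norm at most $2\|Q_i^n\|_p$.
Along each residue class of $i$ modulo $n$, these terms are martingale differences, and at most $N/n$ of them are nonzero.
The inequalities of Burkholder and Minkowski give
\begin{align*}
\Big\|\sum_iQ_i\Big\|_p
&\leq CL\lambda^{2H}\Big(N^{1/2}+\sum_{n\in\{1,2,4,\ldots\},\,n<N}n\,(N/n)^{1/2}n^{-\theta}+\sum_{i=1}^Ni^{-\theta}\Big)\\
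&\leq CL\lambda^{2H}N^{1-\theta}\;\leq\;CL\lambda^\delta(t-s)^{2H-\delta}.
\end{align*}
In general, group the intervals by length and sum over $\lambda=2^{-j}h$, $j\geq0$.
\end{proof}

For a partition $\mathcal P=\{s=r_0<\dots<r_n=t\}$, let
\begin{align*}
S(\mathcal P)=\exp(X_{r_0,r_1})\otimes\dots\otimes\exp(X_{r_{n-1},r_n}).
\end{align*}
By Chen's identity, the $k$-th tensor level $S^k(\mathcal P)$ is the $k$-th iterated integral of the interpolation along $\mathcal P$.

\begin{lemma}\label{lem:refine}
Let \eqref{eq:c1}--\eqref{eq:c3} hold. For all $k\geq1$ and all partitions $\mathcal P\subset\mathcal P'$ of $[s,t]$,
\begin{align}
\|S^k(\mathcal P)\|_p&\leq C(t-s)^{kH},\label{eq:S1}\\
\|S^k(\mathcal P')-S^k(\mathcal P)\|_p&\leq C|\mathcal P|^\delta(t-s)^{kH-\delta}.\label{eq:S2}
\end{align}
For $k\leq2$, assumption \eqref{eq:c3} is not needed.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial.

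\underline{Step (i):}
Suppose that $\mathcal P'$ arises by inserting one point $u_i$ into each of some cells $[s_i,t_i]$ of $\mathcal P$, and that these cells have length at most $h$.
Put $y_i=X_{s_i,u_i}$, $z_i=X_{u_i,t_i}$ and $A_i=y_i\wedge z_i$. By telescoping,
\begin{align*}
S(\mathcal P')-S(\mathcal P)=\sum_iS(\mathcal P'\cap[s,s_i])\otimes\big(e^{y_i}\otimes e^{z_i}-e^{y_i+z_i}\big)\otimes S(\mathcal P\cap[t_i,t]).
\end{align*}
The middle factor vanishes on levels zero and one. It equals $\frac12A_i$ on level two, and $\frac16[(2y_i+z_i)\otimes A_i+A_i\otimes(y_i+2z_i)]$ on level three.
With $\bar X_i=\frac13(X_{s,s_i}+X_{s,u_i}+X_{s,t_i})$, we obtain
\begin{align}
S^2(\mathcal P')-S^2(\mathcal P)&=\frac12\sum_iA_i,\nonumber\\
S^3(\mathcal P')-S^3(\mathcal P)&=\frac12\sum_i\big[\bar X_i\otimes A_i-A_i\otimes\bar X_i\big]+\frac12\Big(\sum_iA_i\Big)\otimes X_{s,t}.\label{eq:level3}
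\end{align}
By \eqref{eq:c1} and \eqref{eq:c2}, Lemma \ref{lem:sum} applies to $Q_i=A_i$ with $L=C$.
For $w\in\{s_i,u_i,t_i\}$ and $v\in[s,s_i]$,
\begin{align*}
\E_v(X_{s,w}\otimes A_i)=X_{s,v}\otimes\E_vA_i+\E_v(X_{v,w}\otimes A_i).
\end{align*}
So by \eqref{eq:c3}, the lemma also applies to $Q_i=\bar X_i\otimes A_i$ with $L=C(t-s)^H$.
The tensor $A_i\otimes\bar X_i$ has the same entries in a different order.
This proves \eqref{eq:S2} for $k=2,3$, with $h$ in place of $|\mathcal P|$.

\underline{Step (ii):}
For general $\mathcal P\subset\mathcal P'$, we pass from $\mathcal P$ to $\mathcal P'$ in rounds.
Call a cell active if its interior meets $\mathcal P'$.
In each round, and for each active cell $[x,y]$ with midpoint $z$, we first insert $x'=\max(\mathcal P'\cap[x,z])$ and then $y'=\min(\mathcal P'\cap(z,y])$, unless they are already present.
The cell $[x',y']$ is not active, and the other two cells have at most half the length of $[x,y]$.
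Hence round $j=0,1,\ldots$ consists of two refinements as in step (i), with $h=2^{-j}|\mathcal P|$.
Summing over $j$ yields \eqref{eq:S2} for $k=2,3$.
Comparison with the partition $\{s,t\}$ then gives \eqref{eq:S1}.

\underline{Step (iii):}
For $k\geq4$, we use induction and the discrete sewing inequality, which goes back to \cite{Young}.
It states the following for $\beta>1$ and elements $R_{x,y}$ of a normed space, indexed by $x<y$ in $\mathcal P$.
If $\|R_{x,y}\|\leq M(y-x)^\beta$ on cells and $\|R_{x,z}-R_{x,y}-R_{y,z}\|\leq M(z-x)^\beta$ for all $x<y<z$, then $\|R_{s,t}\|\leq C(\beta)M(t-s)^\beta$.

Write $S_{x,y}=S(\mathcal P\cap[x,y])$ and $S'_{x,y}=S(\mathcal P'\cap[x,y])$. Chen's identity gives
\begin{align*}
S^k_{x,z}-S^k_{x,y}-S^k_{y,z}=\sum_{j=1}^{k-1}S^j_{x,y}\otimes S^{k-j}_{y,z},
\end{align*}
and likewise for $S'$.
The choice $R=S^k$, $\beta=kH>1$ yields \eqref{eq:S1}.
Next take $R=S'^k-S^k$ and $\beta=kH-\delta>2H+\frac12>1$.
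The assumptions hold with $M=C|\mathcal P|^\delta$, by \eqref{eq:S1} on cells and by the induction hypothesis for triples.
This yields \eqref{eq:S2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $[s,t]$ lies in a cell of $\pi$ of length $h$, then $X^\pi$ is linear there and $\|X^\pi_{s,t}\|_p\leq C(t-s)h^{H-1}\leq C(t-s)^H$.
A general interval consists of at most two such pieces and a union of cells.
Chen's identity and \eqref{eq:S1} therefore give
\begin{align}
\|\bX^{\pi,k}_{s,t}\|_p\leq C(t-s)^{kH},\qquad0\leq s<t\leq1.\label{eq:K1}
\end{align}
We claim that, for $\pi\subset\pi'$ and $0<\delta'\leq\delta$,
\begin{align}
\|\bX^{\pi',k}_{s,t}-\bX^{\pi,k}_{s,t}\|_p\leq C|\pi|^{\delta'}(t-s)^{kH-\delta'}.\label{eq:K2}
\end{align}
For $t-s\leq2|\pi|$, this follows from \eqref{eq:K1}.
Otherwise, let $s'$ and $t'$ be the first and last points of $\pi$ in $[s,t]$.
For either partition, replacing $(s,t)$ by $(s',t')$ changes level $k$ by at most $C|\pi|^H(t-s)^{(k-1)H}$ in $L^p$, by Chen's identity and \eqref{eq:K1}.
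Since $\delta<H$, the claim follows from \eqref{eq:S2}.

We now use Kolmogorov's criterion for rough path distances \cite[Thm.\ A.13]{FVbook}.
Suppose that, for all $p$ and all $k\leq1/\alpha$, the $k$-th levels of two continuous lifted processes are bounded in $L^p$ by $C(t-s)^{k\beta}$, and their difference by $C\varepsilon(t-s)^{k\beta}$.
If $\alpha<\beta$, the criterion bounds their $\rho_\alpha$-distance by $C\varepsilon$ in every $L^p$.
With $\beta=H-\delta'$, we get $\|\rho_\alpha(\bX^\pi,\bX^{\pi'})\|_p\leq C|\pi|^{\delta'}$.
Any two partitions have a common refinement, so $\bX^\pi$ is Cauchy as $|\pi|\to0$.
Letting $|\pi'|\to0$ gives \eqref{eq:rate}.
The limits for different $\alpha$ are consistent, and $\delta'$ may be arbitrarily small.
The last assertion follows from \eqref{eq:K2} for $k=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:WZ}]
Fix $\alpha<H-\delta$.
The map from a geometric $\alpha$-H\"older rough path to the solution is Lipschitz continuous on $\rho_\alpha$-bounded sets \cite[Ch.\ 10]{FVbook}.
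Apply \eqref{eq:rate} with $\delta'=\delta$.
\end{proof}

\subsection*{Proofs of Section \ref{sec:volterra}}

As in \cite{LMS}, moments of integrals with an adapted kernel are bounded by the Burkholder--Davis--Gundy inequality.
Together with Minkowski's inequality, it gives
\begin{align}
\Big\|\int\phi_r\,dW_r\Big\|_p\leq C\Big(\int\|\phi_r\|_p^2\,dr\Big)^{1/2}.\label{eq:BDG}
\end{align}
By scaling, $\int_\R m_r(s,t)^2\,dr=c_H(t-s)^{2H}$ and $\int_\R m_r(s,t)\,dr=C(t-s)^{H+1/2}$, with finite constants.

\begin{proof}[Proof of Lemma \ref{lem:moments}]
The bound \eqref{eq:c1} follows from (A) and \eqref{eq:BDG}.
Put $h=t-s$ and $\ell=t-v$, so that $h\leq\ell\leq1$.
We assume $V=0$ until the last step, and consider the martingales
\begin{align*}
x_r=\E_rX_{v,w},\qquad y_r=\E_rX_{s,u},\qquad z_r=\E_rX_{u,t},\qquad r\in[v,t].
\end{align*}
For example, $y_r=\int_{-\infty}^rg_q(s,u)\,dW_q$.
Let $\bar m_q=m_q(s,u)+m_q(u,t)$.
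For $q\leq t-2h$, the mean value theorem gives $\bar m_q\leq Ch(t-q)^{H-3/2}$. Hence
\begin{align}
\|y_r\|_p+\|z_r\|_p\leq C\Big(\int_{-\infty}^r\bar m_q^2\,dq\Big)^{1/2}\leq Ch\,\max(h,t-r)^{H-1}.\label{eq:pred}
\end{align}

\underline{Second order:}
By (B), the covariation terms in It\^o's formula for $y_r\wedge z_r$ cancel.
Thus $y_r\wedge z_r$ is a martingale, and
\begin{align}
\|\E_vA_{s,u,t}\|_p=\|y_v\wedge z_v\|_p\leq Ch^2\ell^{2H-2}.\label{eq:area}
\end{align}
This implies \eqref{eq:c2}.

\underline{Third order:}
Apply It\^o's formula to the product of the martingales $x_r$ and $y_r\wedge z_r$.
Each entry of
\begin{align*}
\E_v(X_{v,w}\otimes A_{s,u,t})-x_v\otimes(y_v\wedge z_v)
\end{align*}
is a signed sum of four terms $\int_v^t\E_v(\Gamma_r\xi_r)\,dr$.
Here $\xi_r$ is an entry of $y_r$ or $z_r$, and $\Gamma_r$ is an entry of $g_r(v,w)g_r(s,u)^\top$ or $g_r(v,w)g_r(u,t)^\top$.
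For $r>v$, we have $\|\Gamma_r\|_p\leq C\mu_r$ with $\mu_r=K(w-r)\bar m_r$. Moreover,
\begin{align}
\int_v^t\mu_r\,dr\leq Ch^{2H}.\label{eq:mu}
\end{align}
Indeed, on $[t-2h,t]$ this is the Cauchy--Schwarz inequality, and for $r<t-2h$ we have $\mu_r\leq Ch(t-r)^{2H-2}$.

We claim that, with $\kappa=\min(\eta,\frac12)$,
\begin{align}
\|\E_v(\Gamma_r\xi_r)\|_p\leq C\mu_r\,h^H(h/\ell)^\kappa,\qquad r\in(v,t).\label{eq:key}
\end{align}
Let $r_0=r$ and $r_j=\max(v,r-2^jh)$ for $j\geq1$, and write
\begin{align}
\xi_r=\xi_v+\sum_{j\geq1}D_j,\qquad D_j=\xi_{r_{j-1}}-\xi_{r_j}.\label{eq:blocks}
\end{align}
By \eqref{eq:pred}, $\|\xi_v\|_p\leq Ch^H(h/\ell)^{1-H}$, so the term $\xi_v$ obeys \eqref{eq:key}.
The block $D_j$ vanishes unless $r_{j-1}>v$, and \eqref{eq:pred} gives $\|D_j\|_p\leq Ch(2^jh)^{H-1}$.
Since $\E_{r_j}D_j=0$, we may subtract $\E_{r_j}\Gamma_r$ from $\Gamma_r$. By (C),
\begin{align*}
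\|\E_v(\Gamma_rD_j)\|_p\leq\|\Gamma_r-\E_{r_j}\Gamma_r\|_{2p}\|D_j\|_{2p}\leq C\mu_r\,h\,(2^jh)^{H+\kappa-1}.
\end{align*}
As $H+\kappa<1$, the sum over $j$ is at most $C\mu_rh^{H+\kappa}$, which proves \eqref{eq:key}.
Combining \eqref{eq:area}, \eqref{eq:mu} and \eqref{eq:key} with $\|x_v\|_p\leq C\ell^H$, we find
\begin{align*}
\|\E_v(X_{v,w}\otimes A_{s,u,t})\|_p\leq C\ell^{3H}\big[(h/\ell)^2+(h/\ell)^{3H+\kappa}\big].
\end{align*}
This implies \eqref{eq:c3} for $\delta\leq3H+\kappa-1$, which covers the stated range.
Note that (C) has only been used to establish \eqref{eq:key}.

\underline{Drift:}
For general $V$, let $A^0$ be the quantity $A_{s,u,t}$ formed with $X-V$. By (A),
\begin{align*}
\|A_{s,u,t}-A^0\|_p\leq Ch^{2H+1/2}\leq C\ell^{2H}(h/\ell)^{1+\delta}.
\end{align*}
This gives \eqref{eq:c2}. For \eqref{eq:c3}, it remains to bound $\E_v(V_{v,w}\otimes A^0)$.
The part $V_{s,w}$ contributes at most $Ch^{3H+1/2}$.
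Split $V_{v,s}$ at the points $r_j$ defined above with $r=s$, and condition the $j$-th term on $\F_{r_{j-1}}$.
By \eqref{eq:area}, the total contribution is at most
\begin{align*}
C\sum_{j\geq1}(2^jh)^{H+1/2}h^2(2^jh)^{2H-2}\leq Ch^{3H+1/2}\leq C\ell^{3H}(h/\ell)^{1+\delta}.&\qedhere
\end{align*}
\end{proof}

For the counterexamples, we use the Carbery--Wright inequality \cite[Thm.\ 8]{CW}.
If $Q$ is a polynomial of degree at most three in a Gaussian vector of any dimension, it yields, with a universal constant,
\begin{align}
P(|Q|\leq M)\leq C\big(M/|\E Q|\big)^{1/3},\qquad M>0.\label{eq:CW}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:diverge}]
For $\tau\in(0,1]$, let $\Lambda(\tau)=\tau^{1/2-3H}$ if $H<1/3$, and $\Lambda(\tau)=\tau^{-1/2}/\log(e/\tau)$ if $H=1/3$.
In both cases,
\begin{align}
\Lambda(\tau)\leq\tau^{\frac12-3H},\qquad\int_0^\varepsilon\Lambda(\tau)^2\,d\tau\leq C\varepsilon^{2-6H},\qquad\int_0^\varepsilon\tau^{3H-\frac32}\Lambda(\tau)\,d\tau=\infty\label{eq:Lambda}
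\end{align}
for all $\varepsilon\in(0,1]$. We extend $\Lambda$ by zero to $\tau\leq0$.
Let $Z_r=\int_0^r\Lambda(r-q)\,dW^{(1)}_q$, which is adapted and $L^2$-continuous, and choose a progressively measurable version.
Put $\varphi=2+\tanh$ and $\sigma_r=\operatorname{diag}(1,\sqrt{\varphi(Z_r)})$.
Conditions (A) and (B) are clear, and (C) holds because
\begin{align*}
\|\varphi(Z_r)-\E_v\varphi(Z_r)\|_p\leq2\|Z_r-\E_vZ_r\|_p\leq C(r-v)^{1-3H}.
\end{align*}

\underline{Step (i):}
Given $W^{(1)}$, the variable $I^\pi$ is a quadratic polynomial in a Gaussian vector.
By \eqref{eq:CW}, it suffices to show that $G^\pi=\E(I^\pi|W^{(1)})\to-\infty$ in probability.
Let $K^\pi_r$ be the linear interpolation of $x\mapsto K(x-r)$ along $\pi$, and let
\begin{align*}
F^\pi(r,q)=\int_0^1K^\pi_r(x)^2\,\dot K^\pi_q(x)\,dx.
\end{align*}
Since $H>1/4$, this kernel is square integrable on $[0,1]^2$. We have
\begin{align*}
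G^\pi=\int_0^1\varphi(Z_r)\Big(\int_0^1F^\pi(r,q)\,dW^{(1)}_q\Big)dr.
\end{align*}
Let $D$ be the Malliavin derivative and $\operatorname{div}$ the Skorokhod integral w.r.t.\ $W^{(1)}$.
We use the rule $Y\int f\,dW^{(1)}=\operatorname{div}(Yf)+\langle DY,f\rangle$ and the bound $\E(\operatorname{div}U)^2\leq\E\|U\|_{L^2}^2+\E\|DU\|_{L^2}^2$, see \cite[Sec.\ 1.3]{Nualart}.
The rule gives $G^\pi=\operatorname{div}U^\pi+T^\pi$, where
\begin{align*}
U^\pi_q=\int_0^1F^\pi(r,q)\varphi(Z_r)\,dr,\qquad T^\pi=\int_0^1\int_0^r\varphi'(Z_r)\Lambda(r-q)F^\pi(r,q)\,dq\,dr.
\end{align*}
Since $D_{q'}U^\pi_q=\int_0^1F^\pi(r,q)\varphi'(Z_r)\Lambda(r-q')\,dr$, we obtain
\begin{align*}
\E(\operatorname{div}U^\pi)^2\leq(9+\|\Lambda\|_{L^2}^2)\,\|F^\pi\|_{\mathrm{op}}^2,
\end{align*}
where $\|\cdot\|_{\mathrm{op}}$ is the operator norm on $L^2[0,1]$.

\underline{Step (ii):}
We show that $\sup_\pi\|F^\pi\|_{\mathrm{op}}<\infty$.
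For $\beta\in(0,\frac12)$, let $m^\beta$ be defined like $m$, with $\beta$ in place of $H$.
Let $\mathcal Mf$ be the Hardy--Littlewood maximal function of $f\in L^2[0,1]$, extended by zero.
For $x>s$, a dyadic decomposition gives $\int_{-\infty}^s(x-r)^{\beta-3/2}|f_r|\,dr\leq C(x-s)^{\beta-1/2}\mathcal Mf(x)$.
Integrate this over $x\in(s,t)$, and use $|f|\leq\mathcal Mf$ for $r\in(s,t)$. The Cauchy--Schwarz inequality then yields
\begin{align}
\int m^\beta_r(s,t)|f_r|\,dr\leq C(t-s)^\beta\Big(\int_s^t(\mathcal Mf)^2\Big)^{1/2}.\label{eq:max}
\end{align}
Let $f,\tilde f$ have norm one in $L^2[0,1]$, and put
\begin{align*}
\Phi_t=\int_0^tK(t-r)^2f_r\,dr,\qquad\Psi_t=\int_0^tK(t-q)\tilde f_q\,dq.
\end{align*}
The mean square of a linear function with end values $a,a'$ is $\frac12(a^2+a'^2)-\frac16(a-a')^2$. Therefore
\begin{align}
\iint F^\pi(r,q)f_r\tilde f_q\,dr\,dq=\sum_{[s,t]\in\pi}\Big(\Phi_s+\frac12\Phi_{s,t}-\frac16\int m_r(s,t)^2f_r\,dr\Big)\Psi_{s,t}.\label{eq:bilinear}
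\end{align}
Let $\omega(s,t)=\int_s^t[1+(\mathcal Mf)^2+(\mathcal M\tilde f)^2]$, so that $\omega(0,1)\leq C$.
Note that $m_r(s,t)^2\leq|K(t-r)^2-K(s-r)^2|=m^{2H-1/2}_r(s,t)$.
Applying \eqref{eq:max} with $\beta=2H-\frac12$ and with $\beta=H$, we get
\begin{align*}
|\Phi_{s,t}|+\int m_r(s,t)^2|f_r|\,dr\leq C\omega(s,t)^{2H},\qquad|\Psi_{s,t}|\leq C\omega(s,t)^{H+1/2}.
\end{align*}
The two exponents add up to more than one, and $\Phi_0=0$.
So Young's inequality for Riemann sums \cite{Young} gives $|\sum\Phi_s\Psi_{s,t}|\leq C$.
The remaining terms in \eqref{eq:bilinear} are at most $C\sum\omega(s,t)^{3H+1/2}\leq C$.
Hence $\operatorname{div}U^\pi$ is bounded in $L^2(P)$.

\underline{Step (iii):}
Write $T^\pi=T^\pi_+-T^\pi_-$ according to the sign of $\dot K^\pi_q(x)$.
If $q$ lies in the cell $(s,t)$, this derivative is positive only for $x$ in the same cell.
For $r>q$, that cell contributes $\frac13K(t-r)^2K(t-q)$ to $F^\pi(r,q)$, which vanishes for $r\geq t$.
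For $q<r<t$, we have $K(t-q)\Lambda(r-q)\leq(r-q)^{-2H}$. Thus
\begin{align*}
T^\pi_+\leq\sum_{[s,t]\in\pi}\int_s^t(t-r)^{2H-1}\int_s^r(r-q)^{-2H}\,dq\,dr\leq C\sum_{[s,t]\in\pi}(t-s)=C.
\end{align*}
Along any sequence with $|\pi|\to0$, Fatou's lemma yields
\begin{align*}
\liminf T^\pi_-\geq\int_0^1\varphi'(Z_r)\int_0^r\Lambda(r-q)\int_r^1K(x-r)^2|K'(x-q)|\,dx\,dq\,dr.
\end{align*}
For $r<1/2$, restrict the innermost integral to $x-r<r-q$. It then equals a positive constant times $(r-q)^{3H-3/2}$.
Since $\varphi'>0$, the right hand side is infinite by \eqref{eq:Lambda}.
Hence $T^\pi\to-\infty$ almost surely, and $G^\pi\to-\infty$ in probability.
\end{proof}

For elliptic equations, Condition (C) is replaced by the next lemma.
Its proof freezes the coefficient on a short final interval, a technique of \cite{FP,DR}.
We choose the length of this interval separately for each frequency of $f$.

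\begin{lemma}\label{lem:elliptic}
Let $X$ solve \eqref{eq:sve} with coefficients as in Theorem \ref{thm:sve}(ii), and let $\gamma\leq\frac12$ and $0<\kappa<2\gamma H$.
Let $f$ be bounded and $\gamma$-H\"older continuous.
For $0\leq v\leq r-\varepsilon<r\leq1$ and a deterministic scalar function $k$, put $Y=\int_{r-\varepsilon}^rk_q\,\sigma(X_q)\,dW_q$. Then
\begin{align*}
\|\E_v[f(X_r)Y]\|_p\leq C\|k\|_{L^2}\Big(\frac{\varepsilon}{r-v}\Big)^\kappa.
\end{align*}
\end{lemma}

\begin{proof}
Assume $\|k\|_{L^2}=1$.
For $0<\tau\leq r$, let $\Theta^\tau$ be the right hand side of \eqref{eq:sve} at time $r$, with both integrals stopped at $r-\tau$. Define
\begin{align*}
\hat X^\tau=\Theta^\tau+\sigma(X_{r-\tau})\int_{r-\tau}^rK(r-q)\,dW_q.
\end{align*}
The coefficients are bounded, so \eqref{eq:c1} holds, and \eqref{eq:BDG} gives
\begin{align}
\|X_r-\Theta^\tau\|_p\leq C\tau^H,\qquad\|X_r-\hat X^\tau\|_p\leq C\tau^{H+\gamma H}.\label{eq:freeze}
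\end{align}
Given $\F_{r-\tau}$, the variable $\hat X^\tau$ is Gaussian with covariance at least $C^{-1}\tau^{2H}\,\mathrm{Id}$.

Let $f=\sum_\lambda f_\lambda$, $\lambda\in\{1,2,4,\ldots\}$, be the Littlewood--Paley decomposition of $f$.
Then $\|\nabla^nf_\lambda\|_\infty\leq C\lambda^{n-\gamma}$ for $n\leq2$.
For $\lambda\geq2$, the spectrum of $f_\lambda$ lies in an annulus of radius comparable to $\lambda$.
On bounded functions with such a spectrum, convolution with a Gaussian law of covariance at least $a\,\mathrm{Id}$ has norm at most $Ce^{-a\lambda^2/C}$ \cite[Lemma 2.4]{BCD}.
Fix $\zeta>0$ with $3\zeta<2\gamma-\kappa/H$, and define $\tau=\tau_\lambda$ by $\lambda\tau^H=\lambda^\zeta$.
In particular, $\zeta<\gamma$ and $\tau^{\gamma H}\leq\lambda^{-\gamma+\zeta}$.

\underline{Low frequencies:}
Suppose that $\lambda=1$ or $\tau>r-v$. Then $\lambda^{1-\gamma}\leq(r-v)^{-H}$.
Since $\E_{r-\varepsilon}Y=0$, we may subtract $f_\lambda(\Theta^\varepsilon)$ from $f_\lambda(X_r)$, and obtain $\|\E_v[f_\lambda(X_r)Y]\|_p\leq C\lambda^{1-\gamma}\varepsilon^H$.
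These terms sum to at most $C(\varepsilon/(r-v))^H$, which suffices as $\kappa<H$.

\underline{High frequencies:}
Now let $\lambda\geq2$ and $\tau\leq r-v$.
Replacing $X_r$ by $\hat X^\tau$ and using the Gaussian smoothing, we find for $n=0,1$ that
\begin{align}
\|\E_{r-\tau}\nabla^nf_\lambda(X_r)\|_p\leq C\lambda^{n-\gamma}\big(\lambda\tau^{H+\gamma H}+e^{-\lambda^{2\zeta}/C}\big)\leq C\lambda^{n-2\gamma+2\zeta}.\label{eq:smooth}
\end{align}
Let $\varrho=\min(\varepsilon,\tau)$, and split $Y=Y'+Y''$, where $Y''$ is the integral over $[r-\varrho,r]$.
If $\tau\geq\varepsilon$, then $Y'=0$. Otherwise $Y'$ is $\F_{r-\tau}$-measurable. So \eqref{eq:smooth} gives
\begin{align}
\|\E_v[f_\lambda(X_r)Y']\|_p\leq C\lambda^{-2\gamma+2\zeta}\,1_{\{\tau<\varepsilon\}}.\label{eq:Y1}
\end{align}
Let $\hat Y=\sigma(X_{r-\varrho})\int_{r-\varrho}^rk_q\,dW_q$, so that $\|Y''-\hat Y\|_p\leq C\varrho^{\gamma H}$.
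Both variables are centered given $\F_{r-\varrho}$. Hence
\begin{align*}
\E_{r-\varrho}[f_\lambda(X_r)Y'']&=\E_{r-\varrho}\big[(f_\lambda(X_r)-f_\lambda(\Theta^\varrho))(Y''-\hat Y)\big]\\
&\quad+\E_{r-\varrho}\big[(f_\lambda(X_r)-f_\lambda(\hat X^\varrho))\hat Y\big]+\E_{r-\varrho}\big[f_\lambda(\hat X^\varrho)\hat Y\big].
\end{align*}
Put $M=\varrho^H\lambda^{1-2\gamma+2\zeta}$.
By \eqref{eq:freeze}, the first two terms have norm at most $C\lambda^{1-\gamma}\varrho^{H+\gamma H}\leq CM$.
By Gaussian integration by parts, the third term equals
\begin{align*}
\vartheta\,c(X_{r-\varrho})\,\E_{r-\varrho}\nabla f_\lambda(\hat X^\varrho),\qquad\vartheta=\int_{r-\varrho}^rk_qK(r-q)\,dq,\qquad|\vartheta|\leq C\varrho^H.
\end{align*}
Replacing $\hat X^\varrho$ by $X_r$ costs $C\varrho^H\lambda^{2-\gamma}\varrho^{H+\gamma H}\leq CM$.
Replacing $c(X_{r-\varrho})$ by $c(X_{r-\tau})$ costs $C\varrho^H\tau^{\gamma H}\lambda^{1-\gamma}\leq CM$.
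After these replacements, we condition on $\F_{r-\tau}$ and apply \eqref{eq:smooth} with $n=1$.
This shows that $\|\E_v[f_\lambda(X_r)Y'']\|_p\leq CM$.

If $\tau<\varepsilon$, then $\lambda\varrho^H=\lambda^\zeta\geq1$, so \eqref{eq:Y1} is bounded by $CM$ as well. Finally, as $\kappa/H<1$,
\begin{align*}
M\leq\lambda^{-2\gamma+3\zeta}\min(\lambda\varepsilon^H,1)\leq\lambda^{-2\gamma+3\zeta+\kappa/H}\,\varepsilon^\kappa.
\end{align*}
By the choice of $\zeta$, the sum over $\lambda$ is at most $C\varepsilon^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sve}, parts (i) and (ii)]
Under linear growth, $\sup_{t\leq1}\|X_t\|_p<\infty$ for all $p$ \cite[Lemma 3.1]{ALP}.
Hence (A) and (B) hold with $g_r(t)=K(t-r)\sigma(X_r)1_{\{r\geq0\}}$ and $V_t=x_0+\int_0^tK(t-r)b(X_r)\,dr$.
In case (i), \eqref{eq:c1} gives $\|c(X_r)-c(X_v)\|_p\leq C(r-v)^{\gamma H}$, and Theorem \ref{thm:lift} applies with $\eta=\gamma H$.

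In case (ii), we may assume $\gamma\leq\frac12$, because $4H-1>2H-\frac12$.
In view of the proof of Lemma \ref{lem:moments}, whose notation we keep, it suffices to verify \eqref{eq:key} for every $\kappa\in(0,2\gamma H)$.
Here $\Gamma_r$ is a deterministic factor of modulus at most $\mu_r$, multiplied by $f(X_r)$ for an entry $f$ of $c$.
If $r-v<\ell/2$, then $t-r>\ell/2$, and \eqref{eq:key} follows directly from \eqref{eq:pred}.
Otherwise, use \eqref{eq:blocks}, and treat $\xi_v$ as before.
Each nonzero block $D_j$ is an entry of a variable $Y$ as in Lemma \ref{lem:elliptic}, with $\varepsilon=r-r_j\leq2^jh$ and $\|k\|_{L^2}\leq Ch(2^jh)^{H-1}$. Therefore
\begin{align*}
\sum_{j\geq1}\|\E_v(\Gamma_rD_j)\|_p\leq C\mu_r\sum_{j\geq1}h(2^jh)^{H-1}(2^jh/\ell)^\kappa\leq C\mu_rh^H(h/\ell)^\kappa.&\qedhere
\end{align*}
\end{proof}

The two remaining proofs share the following construction.
Let $W,W',W''$ be independent scalar Brownian motions.
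For bounded processes $\varphi\geq0$ and $\psi$ which are progressively measurable w.r.t.\ $W$, let
\begin{align}
X^{(1)}_t=\int_0^tK(t-r)(dW'_r+\psi_r\,dW_r),\qquad X^{(2)}_t=\int_0^tK(t-r)\sqrt{\varphi_r}\,dW''_r.\label{eq:model}
\end{align}
With $K_j(r)=K(j-r)$, put $k_1=K_1-K_0$, $k_2=K_2-K_1$, $\bar k=\frac13(K_0+K_1+K_2)$, and
\begin{align*}
\Delta(r,q)=\bar k(r)\big[k_1(r)k_2(q)-k_2(r)k_1(q)\big],\qquad\Xi(\tau)=\int_\R\Delta(r,r-\tau)\,dr.
\end{align*}
We have $\bar kk_j\in L^1$, $k_j\in L^1\cap L^2$ and $K\in L^2+L^\infty$.
Hence both $\Delta(r,q)$ and $\Delta(r,q)K(r-q)$ are integrable on $\R^2$.
Let $J_n=I^{\pi_{2n}}-I^{\pi_n}$ and $h=1/(2n)$.
By \eqref{eq:level3}, $J_n=\sum_i\bar X^{(2)}_i(y^{(2)}_iz^{(1)}_i-z^{(2)}_iy^{(1)}_i)$.
Integrating out $W'$ and $W''$ gives $\E(J_n|W)=G_n(\varphi,\psi)$, where
\begin{align*}
G_n(\varphi,\psi)=h^{3H-\frac32}\sum_{i=0}^{n-1}\int_0^1\varphi_r\Big(\int_0^1\Delta\big(\tfrac rh-2i,\tfrac qh-2i\big)\psi_q\,dW_q\Big)dr.
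\end{align*}
This expression is bilinear, and is also defined for signed $\varphi$. By It\^o's isometry,
\begin{align}
\|G_n(\varphi,\psi)\|_2\leq Cnh^{3H}\|\varphi\|_\infty\|\psi\|_\infty.\label{eq:Gn}
\end{align}

\begin{lemma}\label{lem:Xi}
For all sufficiently large $\tau$, we have $\Xi(\tau)<0$.
\end{lemma}

\begin{proof}
As $\tau\to\infty$, $k_j(r-\tau)/K'(\tau)\to1$, and this ratio is bounded for $r\leq2$ and $\tau\geq4$.
By dominated convergence, $\Xi(\tau)/K'(\tau)\to\int\bar k(k_1-k_2)$. Expanding the squares shows that
\begin{align*}
3\bar k(k_1-k_2)=\tfrac32\big[(K_1^2-K_0^2)-(K_2^2-K_1^2)\big]+(k_1+k_2)^2-\tfrac12k_1^2-\tfrac12k_2^2.
\end{align*}
The square bracket is the difference of an integrable function and its translate.
So the limit equals $c_H(2^{2H}-1)/3>0$, whereas $K'<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
By Lemma \ref{lem:Xi}, there is $L>0$ with $\int_0^L\Xi(\tau)\,d\tau\neq0$. In \eqref{eq:model}, take $\psi=1$ and
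\begin{align*}
\varphi_r=2+h^\eta\tanh\big(h^{-1/2}(W_r-W_{\max(r-Lh,0)})\big).
\end{align*}
Then $\|\varphi_r-\E_v\varphi_r\|_p\leq Ch^\eta\min(1,\sqrt{(r-v)/h})\leq C(r-v)^\eta$.
Thus (A), (B) and (C) hold uniformly in $n$.
By Gaussian integration by parts and scaling, the $i$-th term of $G_n$ has expectation
\begin{align*}
h^{3H+\eta}\int_{-2i}^2\E\tanh'(W_{\min(L,r+2i)})\int_{\max(r-L,-2i)}^r\Delta(r,q)\,dq\,dr.
\end{align*}
The double integral does not depend on $n$, and tends to $\E\tanh'(W_L)\int_0^L\Xi\neq0$ as $i\to\infty$.
Hence $\E J_n/(nh^{3H+\eta})$ has the same nonzero limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sve}, part (iii)]
A bounded H\"older function is H\"older continuous of any smaller order.
We may therefore increase $\gamma$ until $(3+2\gamma)H=1$. Then $\gamma<\frac12$.
Let $B_t=\int_0^tK(t-r)\,dW_r$.
For bounded functions $\varphi,\psi$ on $\R$, we write $G_n[\varphi,\psi]=G_n(\varphi(B),\psi(B))$.

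\underline{Step (i):}
Let $\lambda=\nu h^{-H}$ for a constant $\nu>0$, and put $G_n^*=G_n[\sin(\lambda\,\cdot),\cos(\lambda\,\cdot)]$.
For deterministic $f\in L^2$, the duality between the Malliavin derivative and the It\^o integral gives
\begin{align*}
\E\Big[\sin(\lambda B_r)\int_0^1f_q\cos(\lambda B_q)\,dW_q\Big]=\lambda\int_0^rf_qK(r-q)\,\E[\cos(\lambda B_r)\cos(\lambda B_q)]\,dq.
\end{align*}
By the self-similarity of $B$, the $i$-th term of $G_n^*$ has expectation
\begin{align*}
\nu h^{3H}\iint_{-2i<q<r}\Delta(r,q)K(r-q)\,\E[\cos(\nu B_{2i+r})\cos(\nu B_{2i+q})]\,dq\,dr.
\end{align*}
As $i\to\infty$, the variance of $B_{2i+r}-B_{2i+q}$ tends to $c_H(r-q)^{2H}$, and that of $B_{2i+r}+B_{2i+q}$ tends to infinity.
By dominated convergence,
\begin{align*}
\frac{\E G_n^*}{nh^{3H}}\to\frac\nu2\int_0^\infty\Xi(\tau)K(\tau)\exp\big(-\tfrac12\nu^2c_H\tau^{2H}\big)\,d\tau.
\end{align*}
By Lemma \ref{lem:Xi} and the uniqueness of Laplace transforms, we can fix $\nu$ such that this limit is not zero.
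Our choice of $\gamma$ gives $nh^{3H}=\frac12(\lambda/\nu)^{2\gamma}$.
Hence \eqref{eq:Gn} and the Paley--Zygmund inequality yield $c_0>0$ such that, for all large $n$,
\begin{align}
P\big(\lambda^{-2\gamma}|G_n^*|\geq2c_0\big)\geq4c_0.\label{eq:PZ}
\end{align}

\underline{Step (ii):}
Choose $n_1<n_2<\dots$ such that \eqref{eq:PZ} holds and the corresponding frequencies satisfy
\begin{align*}
\lambda_{j+1}\geq2\lambda_j,\qquad\sum_j\lambda_j^{-\gamma}\leq1,\qquad\lambda_j^{2\gamma}\sum_{l>j}\lambda_l^{-\gamma}\to0.
\end{align*}
Starting from $\varphi_0=2$ and $\psi_0=0$, define
\begin{align*}
\varphi_j=\varphi_{j-1}+e_j\lambda_j^{-\gamma}\sin(\lambda_j\,\cdot),\qquad\psi_j=\psi_{j-1}+e_j'\lambda_j^{-\gamma}\cos(\lambda_j\,\cdot),
\end{align*}
with signs $e_j,e'_j\in\{-1,1\}$ chosen as follows.
By bilinearity, the average of $e_je_j'\,G_{n_j}[\varphi_j,\psi_j]$ over the four choices equals $\lambda_j^{-2\gamma}G^*_{n_j}$.
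So by \eqref{eq:PZ}, at least one deterministic choice satisfies
\begin{align*}
P\big(|G_{n_j}[\varphi_j,\psi_j]|\geq2c_0\big)\geq c_0.
\end{align*}
The uniform limits $\varphi,\psi$ satisfy $1\leq\varphi\leq3$ and $|\psi|\leq1$.
They are $\gamma$-H\"older continuous, since $\sum_j\lambda_j^{-\gamma}\min(1,\lambda_j|x|)\leq C|x|^\gamma$.
By \eqref{eq:Gn},
\begin{align*}
\big\|G_{n_j}[\varphi,\psi]-G_{n_j}[\varphi_j,\psi_j]\big\|_2\leq C\lambda_j^{2\gamma}\sum_{l>j}\lambda_l^{-\gamma}\to0.
\end{align*}
Thus $P(|G_{n_j}[\varphi,\psi]|\geq c_0)\geq c_0/2$ for large $j$.

\underline{Step (iii):}
Consider \eqref{eq:sve} driven by $(W',W'',W)$, with
\begin{align*}
\sigma(x)=\begin{pmatrix}1&0&\psi(x_3)\\0&\sqrt{\varphi(x_3)}&0\\0&0&1\end{pmatrix}.
\end{align*}
This matrix is bounded and $\gamma$-H\"older continuous, and it has a bounded inverse.
The third equation forces $X^{(3)}=B$, and the other two components are then given by \eqref{eq:model} with the processes $\varphi(B)$ and $\psi(B)$.
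So the solution is unique and strong.
Given $W$, the variable $J_{n_j}$ is a polynomial of degree at most three in a Gaussian vector, with mean $G_{n_j}[\varphi,\psi]$.
By \eqref{eq:CW}, there is $c_1>0$ with $P(|J_{n_j}|\geq c_1)\geq c_0/4$ for large $j$.
Hence $I^{\pi_n}$ is not Cauchy in probability.
\end{proof}

\end{document}
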